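\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\def\C{{\mathbb C}} \def\Q{{\mathbb Q}} \def\Z{{\mathbb Z}}
\def\H{{\mathbb H}} \def\F{{\mathbb F}} \def\A{{\mathbb A}}
\def\P{{\mathbb P}} \def\E{{\mathbb E}}
\def\cO{{\mathcal O}} \def\cF{{\mathcal F}} \def\cA{{\mathcal A}}
\def\cM{{\mathcal M}} \def\cW{{\mathcal W}} \def\cP{{\mathcal P}}
\def\cD{{\mathcal D}} \def\cC{{\mathcal C}}
\def\fa{{\mathfrak a}} \def\fb{{\mathfrak b}} \def\fl{{\mathfrak l}}
\def\fg{{\mathfrak g}} \def\fn{{\mathfrak n}} \def\fs{{\mathfrak s}}
\def\ba{{\mathbf a}} \def\bb{{\mathbf b}}
\def\sp{{\mathrm{sp}}} \def\spp{{\mathrm{spp}}}
\DeclareMathOperator{\Pic}{Pic} \DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\GL}{GL}
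\DeclareMathOperator{\SL}{SL} \DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Andr\'e--Oort estimates uniform in the dimension]
{Estimates for Andr\'e--Oort in $Y(1)^n$ with nearly optimal dependence on $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $X\subset Y(1)^n$ be defined over a number field $\F$ by
  equations of degree at most $d$, and let $V$ be a maximal special
  subvariety of $X$. We prove that $\deg V\le(5n)^{6n}d^{\,n-\dim V}$,
  and we bound the discriminants of the constant coordinates of $V$ in
  terms of $n$, $d$ and $[\F:\Q]$, with effective absolute constants.
  For bounded $d$ and $[\F:\Q]$ the bound is $\exp(O(n\log^3n))$,
  while quartic hypersurfaces already force $4^n$. For fixed $n$ the
  same bound has the optimal exponents in $d$ and $[\F:\Q]$.

  The estimate for discriminants uses the recently established
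  zero-free half-plane for Hecke $L$-functions. The estimate for
  degrees does not.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notations}

The $j$-invariant identifies $Y(1)$ with the affine line, and we also
write $j:\H^n\to Y(1)^n$ for the coordinatewise map. A subvariety
$V\subset Y(1)^n$ is \emph{weakly special} if, after a permutation of
the coordinates,
\begin{equation}\label{eq:special}
  V=\{P\}\times V_1\times\dots\times V_w,
\end{equation}
where $P$ is a point and each $V_k$ is a curve
$\{(j(\tau),j(g_2\tau),\dots,j(g_m\tau)):\tau\in\H\}$ with
$g_i\in\GL_2^+(\Q)$. It is \emph{special} if the coordinates $P_i$ of
$P=P(V)$ are singular moduli, and \emph{strongly special} if the factor
$\{P\}$ is absent. We write $\Delta(P_i)$ for the discriminant of the
CM order of $P_i$ and put $D(V)=\max_i|\Delta(P_i)|$, with $D(V)=1$ in
the strongly special case.

As in \cite{bin}, $X^\sp$ is the set of maximal special subvarieties of
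$X$, and $X^\spp$ is the set of those that are points. Degrees are
taken in $\P^n$. The letter $C$ stands for an effectively computable
\emph{absolute} constant, which may change from line to line. In
particular it never depends on $n$.

\subsection{Results for general varieties}

Pila \cite{pila} proved that $X^\sp$ is finite. Binyamini
\cite[Theorem~1]{bin} bounded $\deg V$ and $D(V)$ for $V\in X^\sp$
effectively in terms of $n$, $\deg X$ and the degree of the field of
definition, leaving out the coordinates attached to one possible
Siegel--Tatuzawa field. Landau--Siegel zeros have since been excluded
\cite{oai-siegel,granville}, so that this exception can now be dropped.
What remains is to find the size of the bounds. Our main result
determines it in all three parameters, up to powers of $\log n$ in the
exponent.

\begin{Thm}\label{thm:main}
  Let $X\subset Y(1)^n$ be defined over a number field $\F$ by
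  equations of degree at most $d$, where $d\ge1$. Let $V\in X^\sp$ and
  put
  \[
    c=n-\dim V,\qquad B=\log\big([\F:\Q]\,d^{\,c}\big)+n\log^2(3n).
  \]
  Then
  \begin{align}
    \deg V&\le(5n)^{6n}d^{\,c},\label{eq:main-deg}\\
    \log D(V)&\le\Big(2+\frac{C\log(3n)}{\log(3B/n)}\Big)B.
    \label{eq:main-disc}
  \end{align}
  If all coordinates of $P(V)$ have the same CM field, then moreover
  \begin{equation}\label{eq:main-one}
    D(V)\le[\F:\Q]^2\,d^{\,2c}\,B^{Cn\log(3n)}.
  \end{equation}
\end{Thm}

One may always take $d=\deg X$, so Theorem~\ref{thm:main} contains
\cite[Theorem~1]{bin}. For bounded $d$ and $[\F:\Q]$ it gives
$\log D(V)=O(n\log^3n)$, and $O(n\log^2n)$ for a single CM field. The
bounds \eqref{eq:main-disc} and \eqref{eq:main-one} rest on the
zero-free half-plane proved in the recent preprints
\cite{oai-qrh,liu}, which is quoted below as
Theorem~\ref{thm:zerofree}. The bound \eqref{eq:main-deg} is
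independent of those papers and holds for every complex $X$.

We recall the closest earlier estimates. The degree bound in \cite{bin}
comes from a bound $c(n)(\deg X)^{16n^2}$ for the weakly special locus.
Effective degree bounds in general Shimura varieties are given in
\cite{djk}. For fixed $n$, polynomial bounds for degrees and
discriminants were obtained in \cite{bin-fol}, with an unspecified
dependence on $n$. Discriminant bounds that are explicit in $n$ are
known for particular equations. Bilu and K\"uhne \cite{bk} treat linear
equations, with a bound that involves the height of $X$. Fowler
\cite[Theorem~1.2]{fowler} treats $a_1x_1^m+\dots+a_nx_n^m=b$ uniformly
in the height, with a bound that is doubly exponential in $n$.

\subsection{Results on the extremal order}\label{sec:sharp}

Let $l$ be a prime. The modular polynomial $\Phi_l$ has degree $d=2l$.
Fix $a\ge0$ and put $x_0=j(2^a\sqrt{-1})$ and $\F=\Q(x_0)$, so that
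$[\F:\Q]\le2^a$. The equations
\begin{equation}\label{eq:chain}
  \Phi_l(x_0,x_1)=\Phi_l(x_1,x_2)=\dots=\Phi_l(x_{n-1},x_n)=0
\end{equation}
define a finite subset of $Y(1)^n$. It contains the special point
$P=(j(2^al^i\sqrt{-1}))_{1\le i\le n}$, and
\[
  D(P)=4^{a+1}l^{2n}\ge[\F:\Q]^2(d/2)^{2n}.
\]
Without the first equation one obtains a maximal special curve of
degree at least $(d/2)^{n-1}$. Thus the exponents of $d$ and $[\F:\Q]$
in Theorem~\ref{thm:main} cannot be lowered, and exponential growth in
$n$ is unavoidable. The same happens for hypersurfaces.

\begin{Cor}\label{cor:order}
  Let $\cD(n,d)$ be the largest value of $D(V)$ over all $V\in X^\sp$
  and all hypersurfaces $X\subset Y(1)^n$ over $\Q$ of degree at most
  $d$. For $n\ge1$ and $d\ge4$,
  \[
    \tfrac23\,n\log d\le\log\cD(n,d)\le Cn\log^3(3n)\log d.
  \]
  Moreover $\log\cD(n,d)=(2+o(1))\,n\log d$ as
  $\log\log d/\log(3n)\to\infty$.
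\end{Cor}

\begin{Rem}
  The examples leave room for a purely exponential bound
  $D(V)\le([\F:\Q](2d)^n)^C$. We do not prove this. Our bound for
  $\log D(V)$ exceeds it by a factor of at most $C\log^3(3n)$.
\end{Rem}

\subsection{Overview of the proof}

We start from Edixhoven's observation \cite{edixhoven} that a split
prime $l$ moves a special point to a Galois conjugate by an
$l$-isogeny. This produces new equations for the point on a cover of
degree about $l^n$. Gaining one dimension with each prime takes $n$
primes and costs at least $\exp(n^2)$. Three steps are needed to avoid
this loss.

\subsubsection{Many translates from few primes}

The subset products of $k$ primes give $2^k$ translates, all defined on
one cover. The small primes form an expander in the class group, and we
deduce that $O(\log n)$ primes suffice for any spanning condition of
linear algebra in dimension $n^{O(1)}$ (Lemma~\ref{lem:span}).

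\subsubsection{A linear criterion for counting}

The translates may be tangent to one another to very high order, so
that their differentials do not suffice. We choose weights on the local
coordinates for which the leading parts of the equations have no
infinitesimal symmetry of negative weight (Lemma~\ref{lem:weights}).
Among M\"obius vector fields this is a linear condition in dimension at
most $3n$. A degeneration argument counts the points satisfying it,
using only derivatives of order at most $4n$
(Proposition~\ref{prop:count}). The same count gives
\eqref{eq:main-deg}, and it takes the place of the multiplicity
estimates used in \cite{bin}.

\subsubsection{Several CM fields}

As in \cite{bin}, we freeze the coordinates attached to other fields.
Ring class fields of many quadratic fields need not be independent, and
the defect lies in the $2$-power torsion of the class groups
(cf.~\cite{kuhne}). We cannot afford to freeze all the other
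coordinates. We freeze all but $\sqrt n$ of them, and handle the rest
with one prime per dimension.

\section{Auxiliary results}

\subsection{Small primes and class groups}

OpenAI \cite{oai-qrh} proved the following theorem for $\Q$ and
$\Q(\sqrt{-3})$. We quote the general case from Liu \cite{liu}, who
obtains a slightly larger half-plane.

\begin{Thm}[\cite{liu}]\label{thm:zerofree}
  If $\chi$ is a Hecke character of finite order of a number field,
  then $L(s,\chi)$ has no zero with $\operatorname{Re}s>7/8$.
\end{Thm}

We use this only for imaginary quadratic fields, and only through the
next lemma. Any fixed half-plane $\operatorname{Re}s>\theta$ with
$\theta<1$ would serve, after a change of the exponent $17$ below.

Let $\cO$ be an imaginary quadratic order of discriminant $\Delta$ and
let $Q$ be a positive multiple of $\Delta$. Put
\[
  \Lambda=\Lambda(Q)=C_0(\log Q)^{17},
\]
where $C_0$ is a sufficiently large absolute constant. A prime ideal of
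$\cO$ is \emph{small} if it lies above a split rational prime
$l\le\Lambda$ with $l\nmid Q$.

\begin{Lem}\label{lem:class}
  {\rm(a)} There is a probability measure $\mu$ on the small primes
  such that $|\sum_\fl\mu(\fl)\chi(\fl)|\le1/2$ for every nontrivial
  character $\chi$ of $\Pic(\cO)$. In particular small primes exist and
  generate $\Pic(\cO)$.

  {\rm(b)} Put $L=\log|\Delta|$. Then
  $\#\Pic(\cO)\ge|\Delta|^{1/2}/(CL^2)$. If $L\ge2$ and $e$ is a power
  of $2$, the subgroup of $e$-th powers satisfies
  \[
    \log\#\Pic(\cO)^e\ge\frac L2\cdot\frac{\log(L/(Ce^2))}{\log L}.
  \]
\end{Lem}

\begin{proof}
  Part (a) is the argument given under GRH in \cite{jmv}. By
  Theorem~\ref{thm:zerofree} and the functional equation, the
  nontrivial zeros have real part in $[1/8,7/8]$. The explicit formula
  \cite[Chapter~5]{ik} therefore gives
  \[
    \sum_{\fl\text{ small}}\chi(\fl)\log\mathrm N\fl
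    =\mathbf 1_{\chi=1}\Lambda+O\big(\Lambda^{7/8}\log^2(Q\Lambda)\big)
  \]
  with an effective absolute constant. Prime powers, inert primes and
  divisors of $Q$ are absorbed in the error. Take $\mu(\fl)$
  proportional to $\log\mathrm N\fl$.

  Let $\epsilon$ be the quadratic character of the field. As
  $L(s,\epsilon)$ has no real zero above $7/8$, Hecke's theorem gives
  $L(1,\epsilon)\ge1/(CL)$. The class number formula for orders
  \cite[Theorem~7.24]{cox} then gives the first claim of (b). By genus
  theory the $2$-rank of $\Pic(\cO)$ is at most the number $\omega$ of
  prime factors of $\Delta$, and
  $\omega\le L/\log L+2L/\log^2L$ by \cite{robin}. For $e\le L$ it
  follows that
  \[
    \log\#\Pic(\cO)^e\ge\frac L2-C\log L-\omega\log e
    \ge\frac{L}{2\log L}\big(\log L-2\log e-C\big).
  \]
  For $e>L$ there is nothing to prove.
\end{proof}

\subsection{Charts and Taylor coefficients}

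A \emph{chart} is a tuple $\gamma=(\gamma_1,\dots,\gamma_n)$ of complex
M\"obius transformations with $\gamma_i(0)\in\H$. We view it as a germ
$(\C^n,0)\to\H^n$ in the variables $z_1,\dots,z_n$. We use Pila's
Ax--Lindemann theorem \cite[Theorem~6.8]{pila} in the following form.
If $W\subset\C^n$ is a linear subspace and the germ $j\gamma(W)$ lies
in $X$, then it lies in a weakly special subvariety of $X$. Recall also
that a weakly special subvariety through a special point is special.

A \emph{function of type $(d,N)$} on $\H^n$ is one of the form
$h=F(j(g_1\tau_1),\dots,j(g_n\tau_n))$. Here $F$ is a complex
polynomial of degree at most $d$, and the $g_i$ are integer matrices
whose determinants are positive divisors of $N$. Let $X(N)$ be the
compactification of $\Gamma(N)\backslash\H$. It has degree at most
$N^3$ over the $j$-line. To a chart we attach the numbers
\[
  x_i=(j\gamma_i)(0),\qquad p_i=(j\gamma_i)'(0),\qquad
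  q_i=(j\gamma_i)''(0)/p_i,
\]
the last one when $x_i\ne0,1728$.

\begin{Lem}\label{lem:taylor}
  Let $h$ have type $(d,N)$. As a function of the chart, each Taylor
  coefficient of order $m$ of $h\circ\gamma$ is a form of degree $m$ in
  the $p_i,q_i$. The coefficients of this form are rational functions
  on $X(N)^n$, evaluated at $\gamma(0)$, with polar divisor at most
  \[
    \textstyle\sum_i x_i^*\big(dN[\infty]+2m[0]+2m[1728]\big).
  \]
\end{Lem}

\begin{proof}
  The function $j(g_i\tau)$ is $\Gamma(N)$-invariant, and at each cusp
  its pole order is at most $N$ times that of $j$. This settles $m=0$.
  As in \cite{fs,bin}, the Schwarzian equation of $j$ shows that
  $\partial/\partial z_i$ acts on the $i$-th factor as the derivation
  \[
    p\frac{d}{dx}+pq\frac{\partial}{\partial p}
    +\Big(\frac{q^2}2-R(x)p^2\Big)\frac{\partial}{\partial q},
    \qquad R(x)=\frac{x^2-1968x+2654208}{2x^2(x-1728)^2}.
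  \]
  This raises the degree in $p,q$ by one. Since $X(N)$ is ramified only
  above $0$, $1728$ and $\infty$, it adds at most
  $x^*(2[0]+2[1728])$ to the polar divisor.
\end{proof}

\subsection{The Galois action on Taylor series}

Let $\Omega\subset\C$ be a lattice with a basis $\omega_1,\omega_2$
such that $\omega_1/\omega_2\in\H$. Put
\begin{equation}\label{eq:chart}
  \gamma_\Omega(z)=\frac{\omega_1+z\bar\omega_1}{\omega_2+z\bar\omega_2},
  \qquad \phi_\Omega=j\circ\gamma_\Omega .
\end{equation}
Then $\phi_\Omega(z)$ is the $j$-invariant of
$\{\omega+z\bar\omega:\omega\in\Omega\}$. It is independent of the
basis, and
\begin{equation}\label{eq:scale}
  \phi_{\alpha^{-1}\Omega}(z)=\phi_\Omega(z\alpha/\bar\alpha)
  \qquad(\alpha\in\C^*).
\end{equation}
Automorphisms of $\C$ act on polynomials and formal power series
through their coefficients.

\begin{Lem}\label{lem:cm}
  Let $\cO$ be an order in an imaginary quadratic field $K$. Suppose
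  that $\sigma\in\Aut(\C/K)$ acts on the ring class field of $\cO$ as
  the Artin symbol of an invertible fractional ideal $\fa$. Then there
  is a single $\lambda\in\C^*$ such that
  \[
    (\sigma\phi_\Omega)(\lambda z)=\phi_{\fa^{-1}\Omega}(z)
  \]
  for all $\cO$-stable lattices $\Omega\subset K$.
\end{Lem}

\begin{proof}
  For $k=2,4,6$ let $G_k(\Omega)$ be the value at $s=0$ of
  $\sum_{\omega\ne0}\omega^{-k}|\omega|^{-s}$, and let
  $\pi A(\Omega)$ be the covolume of $\Omega$. By the Taylor formula in
  terms of Maass--Shimura derivatives and Ramanujan's identities
  \cite[\S5]{zagier},
  \begin{equation}\label{eq:zagier}
    \phi_\Omega(z)=\sum_{m\ge0}
    R_m\big(G_2(\Omega),G_4(\Omega),G_6(\Omega)\big)\,(A(\Omega)z)^m.
  \end{equation}
  Here $R_m$ is a rational function over $\Q$, isobaric of weight $2m$,
  whose denominator is a power of the discriminant.

  Choose an id\`ele $s$ that induces $\sigma$ on $K^{\rm ab}$ and
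  satisfies $s\cO=\fa$. By the main theorem of complex multiplication
  \cite[Theorem~5.4]{shimura} there is $\kappa\in\C^*$ with
  \[
    \sigma G_k(\cO)=G_k(\kappa s^{-1}\cO)\quad(k=4,6),\qquad
    \sigma\wp(u;\cO)=\wp(\kappa s^{-1}u;\kappa s^{-1}\cO)
  \]
  for all nonzero $u\in K/\cO$. For lattices $\Omega\supset\Omega'$ one
  has
  \[
    G_2(\Omega)=[\Omega:\Omega']\,G_2(\Omega')
    +\sum_{0\ne u\in\Omega/\Omega'}\wp(u;\Omega').
  \]
  Similarly $G_4(\Omega)$ and $G_6(\Omega)$ are universal polynomials
  over $\Q$ in $G_4(\Omega')$, $G_6(\Omega')$ and these values of
  $\wp$. Take $\Omega=\alpha^{-1}\Omega'$ with
  $\alpha\in\cO\setminus\Z$. The displayed identity then expresses
  $(\alpha^2-\alpha\bar\alpha)G_2(\Omega')$ as a sum of values of
  $\wp$. Hence the formula for $\sigma G_k(\cO)$ holds for $k=2$ too.

  The same identities, together with scaling by rational numbers, now
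  give $\sigma G_k(\Omega)=\kappa^{-k}G_k(s^{-1}\Omega)$ for every
  lattice $\Omega\subset K$. If $\Omega$ is $\cO$-stable then
  $s^{-1}\Omega=\fa^{-1}\Omega$. By \eqref{eq:zagier} the claim holds
  with $\lambda=\kappa^2A(s^{-1}\Omega)/\sigma A(\Omega)$. This number
  is independent of $\Omega$, because ratios of covolumes are rational
  and are preserved by $s^{-1}$.
\end{proof}

\subsection{Weightings}

A \emph{weighting} of $\C^n$ consists of linear coordinates
$y_1,\dots,y_n$ and rational numbers $b_i\ge0$. The monomial $y^\alpha$
has weight $\sum\alpha_ib_i$, and $\partial/\partial y_i$ has weight
$-b_i$. The \emph{null space} of the weighting is
$\{y_i=0\text{ whenever }b_i>0\}$.

For a power series $f$ let $\nu(f)$ be the least weight of its terms.
If $\nu(f)\ge1$, then $f$ vanishes on the null space, and we write
$\bar f$ for the sum of its terms of weight exactly $1$. A polynomial
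vector field is \emph{negative} if all its terms have negative weight.

The next lemma is a homogeneous version of the weighted centres of
Abramovich--Temkin--W{\l}odarczyk \cite{atw} and McQuillan
\cite{mcquillan}. It matters for us that the coordinates are linear.

\begin{Lem}\label{lem:weights}
  Let $\cF\subset\C[z_1,\dots,z_n]$ be a subspace spanned by
  homogeneous polynomials of positive degree. There is a weighting such
  that:
  \begin{enumerate}
  \item $\nu(f)\ge1$ for all $f\in\cF$;
  \item no nonzero negative vector field annihilates $\bar f$ for all
    $f\in\cF$;
  \item $\nu$ is invariant under every semilinear automorphism of
    $\C[z]$ that preserves degrees and preserves $\cF$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  We construct subspaces $\C^n=W_1\supsetneq W_2\supsetneq\cdots$ and
  numbers $\beta_1>\beta_2>\cdots$. Coordinates adapted to this flag
  are divided into levels, in such a way that those of level less than
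  $k$ cut out $W_k$.

  Suppose that $W_1,\dots,W_k\ne0$ and $\beta_1,\dots,\beta_{k-1}$ have
  been chosen. Give weight $\beta_i$ to each level $i<k$, and a common
  weight $\beta<\beta_{k-1}$ to the remaining coordinates. The
  resulting order function does not depend on the adapted coordinates.
  We assume inductively that it is at least $1$ on $\cF$ for some such
  $\beta$. For $k=1$ one can take $\beta=1$. Let $\beta_k\ge0$ be the
  least admissible $\beta$, and let $\nu_k$ be the corresponding order
  function. If $\beta_k=0$ we stop.

  If $\beta_k>0$, only finitely many monomials have $\nu_k$-weight at
  most $2$. Let $f^{(k)}$ be the part of $f$ of $\nu_k$-weight $1$. By
  minimality, some $f^{(k)}$ with $f\in\cF$ involves a remaining
  coordinate. Hence $\beta_k$ is rational, and
  \[
    W_{k+1}=\{v\in W_k:\partial_vf^{(k)}=0\text{ for all }f\in\cF\}
  \]
  is a proper subspace of $W_k$. If it is zero we stop. Otherwise no
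  $f^{(k)}$ involves a coordinate of level greater than $k$. The weight
  of these coordinates can then be lowered slightly, and the induction
  continues.

  Let $\nu$ be the last order function. It satisfies (1). The condition
  defining $W_{k+1}$ can be written as $\nu_k(\partial_vf)>1-\beta_k$.
  So the flag and the $\beta_k$ are intrinsic, which gives (3).

  Suppose that $\xi\ne0$ violates (2). As $\cF$ is graded, we may
  assume that the coefficients of $\xi$ are homogeneous of one degree.
  Let $k$ be the first level at which $\xi$ has a nonzero component.
  By negativity, $\beta_k>0$ and all coefficients of $\xi$ involve only
  levels greater than $k$. Thus $\xi$ is homogeneous for $\nu_k$.

  Now $f^{(k)}$ involves only levels at most $k$, so it is also the
  part of $\bar f$ of $\nu_k$-weight $1$. Hence $\xi f^{(k)}=0$. Give
  the coordinates of level greater than $k$ general values. This yields
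  $v\in W_k\setminus W_{k+1}$ with $\partial_vf^{(k)}=0$ for all
  $f\in\cF$, a contradiction.
\end{proof}

\subsection{Spanning by subset products}

The following lemma combines Forster's isotropic position
\cite{forster} with the second moment argument of Erd\H os and R\'enyi
\cite{er}. Passing from a spectral gap to growth of dimension by means
of orthogonal projections is an idea of Lubotzky and Zelmanov
\cite{lz}.

\begin{Lem}\label{lem:span}
  Let $G$ be a finite abelian group. Let $\mu$ be a probability measure
  on $G$ with $|\hat\mu(\chi)|\le1/2$ for all $\chi\ne1$. Let
  $(U_g)_{g\in G}$ be subspaces spanning a complex vector space of
  dimension $m\ge1$. Suppose that for each $g$ some semilinear
  bijection carries $U_h$ to $U_{gh}$ for all $h$.

  Then there are $g_1,\dots,g_k$ in the support of $\mu$, with
  $k\le C\log(2m)$, such that for every $g$ the spaces $U_{gg_S}$ span.
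  Here $g_S=\prod_{i\in S}g_i$ and $S$ runs over the subsets of
  $\{1,\dots,k\}$.
\end{Lem}

\begin{proof}
  Choose a basis whose $i$-th vector lies in some $U_{s_i}$.
  Transporting it gives, for each $g$, a basis $v_{i,g}\in U_{gs_i}$.
  On Hermitian norms with a fixed volume form, the quantity
  $\E_g\sum_i\log\|v_{i,g}\|^2$ is bounded below by Hadamard's
  inequality. Choose a norm for which it is within $\log2$ of its
  infimum.

  Let $\pi_{i,g}$ be the orthogonal projection onto $\C v_{i,g}$, and
  put $A=\E_g\sum_i\pi_{i,g}$. Then $A$ is positive definite of trace
  $m$. The Hermitian form $(\det A)^{1/m}\langle A^{-1}v,v\rangle$ has
  the same volume form. By Jensen's inequality, passing to it changes
  our quantity by
  \[
    \log\det A+\E_g\sum_i\log\tr(A^{-1}\pi_{i,g})\le\log\det A.
  \]
  Hence $\det A\ge1/2$. Any $m-1$ eigenvalues of $A$ have product less
  than $3$, by the inequality of the means. So every eigenvalue exceeds
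  $1/6$.

  The operator $\Pi(g)=\sum_i\pi_{i,gs_i^{-1}}$ has image in $U_g$,
  mean $A$, and Hilbert--Schmidt norm at most $m$. Choose $g$ uniformly
  and $g_1,\dots,g_k$ according to $\mu$, all independently. Parseval's
  identity gives
  \[
    \E\,\Big\|2^{-k}\sum_S\Pi(gg_S)-A\Big\|^2
    =\sum_{\chi\ne1}\|\hat\Pi(\chi)\|^2
    \Big(\frac{1+\operatorname{Re}\hat\mu(\chi)}2\Big)^k
    \le m^2(3/4)^k.
  \]
  This is less than $1/36$ for some $k\le C\log(2m)$. For some choice
  the operator $\sum_S\Pi(gg_S)$ is therefore invertible, and the
  $U_{gg_S}$ span. By transport they span for every $g$.
\end{proof}

\section{Estimates for degrees}

\subsection{Counting rigid charts}

Fix a weighting with null space $W$, and put $w=\dim W$. Let
\[
  \fg=\operatorname{span}\{z_i^k\,\partial/\partial z_i:
  1\le i\le n,\ k=0,1,2\}
\]
be the Lie algebra of $n$-tuples of M\"obius transformations. Let
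$\fg^+\subset\fg$ consist of the fields with no term of negative
weight. Let $\fn$ be the span of the lowest weight parts of the
elements of $\fg\setminus\fg^+$.

The elements of $\fn$ are negative, and $\dim\fn+\dim\fg^+=3n$. We have
$\fn=\fn_0\oplus\fn_1\oplus\fn_2$, where the fields in $\fn_k$ have
coefficients of degree $k$, and $\dim\fn_k\le n$.

Let $\Xi$ be a finite set of functions of type $(d,N)$. We call a chart
$\gamma$ \emph{rigid} if $\nu(h\circ\gamma)\ge1$ for all $h\in\Xi$, and
no nonzero element of $\fn$ annihilates all the
$\overline{h\circ\gamma}$.

\begin{Prop}\label{prop:count}
  Let $Z_1,\dots,Z_m\subset Y(1)^n$ be distinct irreducible varieties
  of dimension $w$. Suppose that each is the Zariski closure of the
  germ $j\gamma(W)$ for some rigid chart $\gamma$. Then
  \[
    \deg Z_1+\dots+\deg Z_m\le(5n)^{6n}N^{4n}d^{\,n-w}.
  \]
\end{Prop}

The point is that this bound does not depend on the weights.

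\begin{proof}
  \emph{Step 1: a family of maps.} Let $r$ be a common denominator of
  the weights and put $\delta_t(y)=(t^{rb_i}y_i)_i$. For a chart
  $\gamma$ and $t\ne0$, let $\Psi_t(\gamma)\in\A^E$ list the Taylor
  coefficients of order at most $4n$ of
  \[
    j\circ\gamma\qquad\text{and}\qquad
    t^{-r}\,h\circ\gamma\circ\delta_t\quad(h\in\Xi).
  \]
  Among these coordinates are $x_1,\dots,x_n$.

  By Lemma~\ref{lem:taylor}, $\Psi_t$ comes from a rational map on
  $\cM=(X(N)\times\P^1\times\P^1)^n$. It is regular on the open set
  $\cM^\circ$ where $x_i\ne0,1728,\infty$, $p_i\ne0,\infty$ and
  $q_i\ne\infty$. The poles of its coordinates are bounded by a divisor
  $\mathcal L$ pulled back from $(\P^1)^{3n}$, of multidegree
  $(dN+16n,4n,4n)$ in each triple $(x_i,p_i,q_i)$. The poles of the
  $x_i$ are bounded by a divisor $\mathcal H$ of multidegree $(1,0,0)$
  in each triple.

  Let $\cW\subset\A^E\times\A^1$ be the Zariski closure of the image of
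  $\cM^\circ\times\C^*$ under $(\Psi_t,t)$. It is irreducible of
  dimension at most $3n+1$, so its fibre $\cW_0$ above $t=0$ has
  dimension at most $3n$. By continuity $(\Psi_t(\gamma),t)\in\cW$ for
  every chart, including those centred at elliptic points.

  \emph{Step 2: each $Z_i$ is dominated, under the projection to
  $(x_1,\dots,x_n)$, by a component of $\cW_0$ of dimension $3n$.} Let
  $\gamma$ be a rigid chart for $Z_i$. Choose $\xi_k\in\fg$ whose
  lowest weight parts $\bar\xi_k$, of weights $-\beta_k$, form a basis
  of $\fn$.

  By rigidity, the vector-valued functions
  $(\bar\xi_k(\overline{h\circ\gamma}))_{h\in\Xi}$ are linearly
  independent. There are at most $3n$ of them. By the generalized
  Wronskian criterion, their jets of order $3n$ are linearly
  independent at a general point $a$, which we take close to $0$. For
  small $s=(\eta,(s_k))\in\fg^+\times\C^{\dim\fn}=\C^{3n}$ put
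  \[
    \xi_{t,s}=\eta+\sum_ks_kt^{r\beta_k}\xi_k,\qquad
    \gamma_{t,s}(z)=\gamma\big(\exp(\xi_{t,s})(z+\delta_ta)\big).
  \]
  Here $\exp$ is the time-one flow, so $\gamma_{t,s}$ is a chart. We
  have
  \[
    t^{-r}h\circ\gamma_{t,s}\circ\delta_t(y)
    =\big(t^{-r}h\circ\gamma\circ\delta_t\big)
    \big(\exp(\delta_t^*\xi_{t,s})(y+a)\big).
  \]
  The function $t^{-r}h\circ\gamma\circ\delta_t$ extends
  holomorphically to $t=0$, with value $\overline{h\circ\gamma}$. The
  field $\delta_t^*\xi_{t,s}$ is polynomial in $t$. Its value at $t=0$
  is $\eta_0+\sum s_k\bar\xi_k$, where $\eta_0$ is the weight zero part
  of $\eta$. Hence $\Psi_t(\gamma_{t,s})$ extends holomorphically to
  $t=0$, where it defines a map $\psi:(\C^3{}^n,0)\to\cW_0$.

  We claim that $\psi$ is an immersion at $0$. Let $(\eta,(s_k))$ lie
  in the kernel of its differential. The first group of coordinates
  shows that each $\eta(j\circ\gamma_i)$ has vanishing $4$-jet at
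  $\delta_0a$. The coefficients of $\eta$ are quadratic, and the zeros
  of $j'$ have order at most $2$. Hence $\eta=0$. The second group of
  coordinates and the choice of $a$ then give $s_k=0$.

  The Zariski closure of the image of $\psi$ is thus a component of
  $\cW_0$ of dimension $3n$. In particular $\dim\cW=3n+1$. The
  $x$-coordinates of $\psi(s)$ are $j\gamma(\exp(\eta)\delta_0a)$. The
  fields in $\fg^+$ are tangent to $W$ and include the translations
  along $W$. So these points fill an open subset of $j\gamma(W)$, as
  required.

  \emph{Step 3: counting.} Let $S\subset\A^E$ be defined by $w$ general
  affine linear equations in $x_1,\dots,x_n$ and $3n-w$ general affine
  linear equations in all the coordinates. Then $\cW_0\cap S$ is
  finite, and by Step~2 it has at least $\sum\deg Z_i$ points. Since
  $\dim\cW=3n+1$, each of these points lies on a curve in
  $\cW\cap(S\times\A^1)$ that dominates the $t$-line. Hence
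  $\#(\cW_t\cap S)\ge\sum\deg Z_i$ for all small $t$.

  The part of $\cW$ outside the image of $\cM^\circ\times\C^*$ has
  dimension at most $3n$, so it meets $S\times\A^1$ in a finite set.
  The preimage of $S\times\A^1$ in $\cM^\circ\times\C^*$ has dimension
  at most one. Thus, for general $t$, the set $\cW_t\cap S$ is the
  image of the finite set $\Psi_t^{-1}(S)\subset\cM^\circ$. The
  divisors $\mathcal L$ and $\mathcal H$ are base point free, so
  B\'ezout's inequality \cite[\S12.2]{fulton} bounds the size of this
  set by
  \[
    \mathcal L^{3n-w}\cdot\mathcal H^w
    \le N^{3n}(3n)!\,(4n)^{2n}(dN+16n)^{n-w}
    \le(5n)^{6n}N^{4n}d^{\,n-w}.\qedhere
  \]
\end{proof}

\subsection{Strongly special subvarieties}

\begin{Prop}\label{prop:strong}
  Let $X\subset Y(1)^n$ be defined by complex equations of degree at
  most $d$, and let $V\in X^\sp$ be strongly special of dimension $w$.
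  Then $\deg V\le(5n)^{6n}d^{\,n-w}$. Moreover $V$ is defined over a
  number field of degree at most $\deg V$.
\end{Prop}

\begin{proof}
  Parametrize $V$ by
  $(\tau_1,\dots,\tau_w)\mapsto(j(g_i\tau_{k(i)}))_i$, and take the
  chart $\gamma_i(z)=g_i(z+\sqrt{-1})$. In the $k$-th block call one of
  the variables $\zeta_k$, and put $u_i=z_i-\zeta_{k(i)}$ for the
  others. Then $V$ corresponds to $u=0$, with
  $\tau_k=\zeta_k+\sqrt{-1}$.

  For each equation $F$ of $X$ write
  $f=F\circ j\circ\gamma=\sum_{m\ge1}f_m(\zeta,u)$, where $f_m$ is a
  form of degree $m$ in $u$. Apply Lemma~\ref{lem:weights} in the
  variables $u$ to the span of all the $f_m(\zeta,\cdot)$, for all
  small $\zeta$. Give the $\zeta_k$ weight zero. Then $\nu(f)\ge1$. The
  null space contains $\{u=0\}$. By Ax--Lindemann and the maximality of
  $V$, it equals $\{u=0\}$.

  We show that $\gamma$ is rigid for the functions $F\circ j$. A
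  negative field has the form $\xi=\sum_\alpha\zeta^\alpha\xi_\alpha$,
  where the $\xi_\alpha$ are negative fields in $u$ alone. Suppose that
  $\xi\bar f=0$ for all $f$. By Lemma~\ref{lem:taylor}, the
  coefficients of $f_m$ are forms of degree $m$ in the functions
  $j'(\tau_k)$ and $j''(\tau_k)/j'(\tau_k)$, over an algebraic
  extension of $\C(j(\tau_1),\dots,j(\tau_w))$. The functions
  $\tau,j,j',j''$ are algebraically independent \cite{mahler}. Hence
  $\xi_\alpha\bar f_m=0$ for each $\alpha$ and each $m$, and
  Lemma~\ref{lem:weights}(2) gives $\xi=0$. The degree bound now
  follows from Proposition~\ref{prop:count} with $N=1$.

  Since $\deg V\ge\prod\deg V_k$, it is enough to prove the last claim
  for a curve $(j(\tau),j(g_2\tau),\dots)$. Take the $g_i$ to be
  primitive integer matrices, and let $N$ be the least common multiple
  of their determinants. The $q$-expansions show that the curve is
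  defined over $\Q(e^{2\pi\sqrt{-1}/N})$. Its degree over the first
  coordinate is the index in $\SL_2(\Z)$ of the common stabilizer of
  certain cyclic subgroups of $(\Q/\Z)^2$ of orders $\det g_i$. This
  stabilizer preserves a cyclic subgroup of order $N$, so the index is
  at least $N$.
\end{proof}

\section{Estimates for Galois orbits}\label{sec:orbits}

In this section $X\subset Y(1)^n$ is defined by equations of degree at
most $d$ over an \emph{arbitrary} subfield $\F\subset\C$. We fix
$P\in X^\spp$ and a positive multiple $Q$ of $\prod_i\Delta(P_i)$. Put
$\Lambda=\Lambda(Q)$, and note that $\Lambda\ge5n$.

Let $K$ run over the CM fields of the $P_i$, and let $M$ be their
compositum. Let $\cO(K)$ be the intersection of the CM orders of the
coordinates with field $K$. Its discriminant divides $Q$. The
compositum $H$ of the ring class fields of the $\cO(K)$ is Galois over
$\Q$ and abelian over $M$. A tuple $\ba=(\fa_K)_K$ of invertible
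fractional ideals \emph{represents} $\sigma\in\Aut(\C/M)$ if $\sigma$
acts on each of these ring class fields as the Artin symbol of $\fa_K$.

We consider two groups $\cA$ of such tuples.
\begin{itemize}
\item[(I)] If there is only one field $K$, let $\cA$ be the group of
  all invertible fractional ideals of $\cO(K)$.
\item[(II)] In general, take a prime of $H$ above a rational prime
  $l\le\Lambda$ with $l\nmid Q$. Put $\fa_K=\fl^2$ if $l$ splits in
  $K$, where $\fl$ is the prime of $\cO(K)$ below the chosen one. Put
  $\fa_K=\cO(K)$ if $l$ is inert. This tuple represents the square of
  the Frobenius element. Let $\cA$ be generated by all these tuples.
\end{itemize}

\begin{Thm}\label{thm:orbit}
  Consider the points $\sigma P$, where $\sigma\in\Aut(\C/\F M)$ is
  represented by an element of $\cA$. Their number is at most
  $d^n\Lambda^{Cn\log(3n)}$ in case {\rm(I)}, and at most
  $d^n\Lambda^{Cn^2}$ in case {\rm(II)}.
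\end{Thm}

The proof occupies the rest of this section.

\subsection{The conjugate germs}

Write $P_i=j(\Omega_i)$, where $\Omega_i$ is a lattice in the CM field
$K_i$ of $P_i$. For $\ba\in\cA$, let $\cP(\ba)$ be the complex span of
the polynomials $\sigma F$. Here $F$ runs over the given equations of
$X$, and $\sigma$ over all the elements of $\Aut(\C/M)$ represented by
$\ba$. Put
\[
  I(\ba)=\Big\{F\big(\phi_{\fa_{K_1}^{-1}\Omega_1}(z_1),\dots,
  \phi_{\fa_{K_n}^{-1}\Omega_n}(z_n)\big):F\in\cP(\ba)\Big\}.
\]
These germs vanish at $0$, because $(\sigma F)(\sigma P)=0$.

Let $\bb\in\cA$ represent $\rho$. By Lemma~\ref{lem:cm} there are
$\lambda_K\in\C^*$ such that the semilinear automorphism
\[
  \Theta f=(\rho f)(\lambda_{K_1}z_1,\dots,\lambda_{K_n}z_n)
\]
carries $I(\ba)$ onto $I(\ba\bb)$ for all $\ba$. If
$\bb=(\alpha_K\cO(K))_K$ is principal, then by \eqref{eq:scale} we may
take $\rho=\mathrm{id}$ and $\lambda_K=\alpha_K/\bar\alpha_K$.

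Let $\cF$ be the span of the homogeneous components of the elements of
all the $I(\ba)$, and take the weighting of Lemma~\ref{lem:weights}.
Since $P\in X^\spp$, its null space is zero by Ax--Lindemann. For
$\Sigma\subset\cA$ define
\[
  \fs(\Sigma)=\{\xi\in\fn:\xi\bar f=0\text{ for all }f\in I(\ba)
  \text{ and all }\ba\in\Sigma\}.
\]
Each $\Theta$ preserves $\cF$, hence $\nu$, and it normalizes $\fg$. It
therefore acts on the associated graded ring of $\nu$ and on each
$\fn_k$, and
\begin{equation}\label{eq:equiv}
  \Theta\,\fs(\Sigma)=\fs(\bb\Sigma).
\end{equation}
An element of $\fn_k$ that annihilates $\bar f$ also annihilates its
homogeneous components. So Lemma~\ref{lem:weights}(2) gives
\begin{equation}\label{eq:nosym}
  \fs(\cA)\cap\fn_k=0\qquad(k=0,1,2).
\end{equation}

\subsection{The choice of translates}

\begin{Lem}\label{lem:translates}
  There are a positive integer $N$ and a finite set $\Sigma\subset\cA$
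  with $\fs(\Sigma)=0$, such that all the ideals occurring in $\Sigma$
  are integral and contain $N$. One has $N\le\Lambda^{C\log(3n)}$ in
  case {\rm(I)} and $N\le\Lambda^{6n}$ in case {\rm(II)}.
\end{Lem}

\begin{proof}
  \emph{Case} (II). Start with $\Sigma=\{1\}$. If
  $\fs(\ba\Sigma)\ne\fs(\Sigma)$ for one of the generators $\ba$,
  replace $\Sigma$ by $\Sigma\cup\ba\Sigma$. The two spaces have equal
  dimension by \eqref{eq:equiv}, so $\dim\fs(\Sigma)$ drops. After at
  most $3n$ steps the process stops, and \eqref{eq:equiv} then gives
  $\fs(\Sigma)=\fs(\cA)$. Take for $N$ the product of the squares of
  the primes used.

  The principal tuples in $\cA$ give a subgroup of the torus
  $T=\prod_K\C^*$. We claim that it is Zariski dense. The numbers
  $\lambda_K=\alpha_K/\bar\alpha_K$ lie in different eigenspaces of
  $\Gal(M/\Q)$ on $M^*\otimes\Q$. So a relation
  $\prod\lambda_K^{m_K}=1$ forces each $\lambda_K^{m_K}$ to be a root
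  of unity. Apply this to a principal power of a generator whose prime
  splits in $K$, which exists by Lemma~\ref{lem:class}. We get $m_K=0$,
  proving the claim.

  It follows that $T$ preserves $\nu$ and $\fs(\cA)$. Since $T$
  contains the scalars, $\fs(\cA)$ is the sum of its intersections with
  the $\fn_k$. By \eqref{eq:nosym} it is zero.

  \emph{Case} (I). The space $\fs(\fa\Sigma)$ depends on the ideal
  $\fa$ and not only on its class, because a principal ideal
  $(\alpha)$ acts on $\fn_k$ by $\lambda^{k-1}$, where
  $\lambda=\alpha/\bar\alpha$. We therefore apply Lemma~\ref{lem:span}
  to an auxiliary space that is insensitive to this action.

  For a subspace $\fs\subset\fn$ and $\xi=\xi_0+\xi_1+\xi_2\in\fn$, let
  $\rk(\xi,\fs)$ be the dimension of the span of $\xi_0,\xi_1,\xi_2$ in
  $\fn/\fs$. For a nonempty $J\subset\{0,1,2\}$, let
  $U_J(\fs)\subset\bigotimes_{k\in J}\fn_k^*$ be the span of the
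  multilinear forms $\det(\theta_i(\xi_k))_{i,k\in J}$, where the
  $\theta_i$ are linear forms on $\fn$ vanishing on $\fs$. Then
  $\rk(\xi,\fs)$ is the largest $\#J$ for which some element of
  $U_J(\fs)$ is nonzero at $\xi$, or $0$ if there is no such $J$.

  The space $U(\fs)=\bigoplus_JU_J(\fs)$ lies in a space of dimension
  less than $(n+1)^3$, and it is unchanged when the $\fn_k$ are
  rescaled. Hence $U(\fs(\fa\Sigma))$ depends only on the class of
  $\fa$. Apply Lemmas~\ref{lem:class}(a) and~\ref{lem:span} to these
  spaces, using \eqref{eq:equiv}. We obtain a set $\cC$, consisting of
  the subset products of at most $C\log(3n)$ small primes, such that
  every translate of $\cC$ gives the same span as the whole class
  group. Therefore
  \begin{equation}\label{eq:minmax}
    \rk(\xi,\fs(\fb\,\cC\Sigma))\ge\rk(\xi,\fs(\fa\Sigma))
    \qquad\text{for all }\fa,\fb\in\cA\text{ and }\xi\in\fn.
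  \end{equation}

  Fix a small prime $\fl$. Put $\Sigma_0=\{1\}$ and
  $\Sigma_{i+1}=\cC_i\,\{1,\fl\}\,\Sigma_i$, where $\cC_i$ satisfies
  \eqref{eq:minmax} for the set $\{1,\fl\}\Sigma_i$. We claim that
  $\fs(\Sigma_3)=0$. This proves the lemma, with $N$ the product of the
  norms of the primes used, counted with repetition.

  Let $\xi\in\fs(\Sigma_3)$ and put
  $m_i=\min_\fa\rk(\xi,\fs(\fa\Sigma_i))$. Then
  $0\le m_0\le m_1\le m_2\le m_3\le2$, so $m_i=m_{i+1}$ for some $i$.
  For this $i$ and every $\fa$, \eqref{eq:minmax} gives
  \[
    m_i\le\rk(\xi,\fs(\fa\Sigma_i))
    \le\rk\big(\xi,\fs(\fa\Sigma_i)\cap\fs(\fa\fl\Sigma_i)\big)
    \le m_{i+1}=m_i.
  \]
  Consider the spaces of relations
  \[
    R(\fa)=\{(c_0,c_1,c_2)\in\C^3:
    c_0\xi_0+c_1\xi_1+c_2\xi_2\in\fs(\fa\Sigma_i)\}.
  \]
  We have just shown that all the $R(\fa)$ and all the
  $R(\fa)\cap R(\fa\fl)$ have the same dimension. Hence
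  $R(\fa)=R(\fa\fl)$ for all $\fa$.

  Some positive power of $\fl$ is a principal ideal $(\alpha)$, and
  $\lambda=\alpha/\bar\alpha$ is not a root of unity because
  $\fl\ne\bar\fl$. The space $R(1)$ is stable under
  $\operatorname{diag}(\lambda^{-1},1,\lambda)$ and contains $(1,1,1)$,
  so it is all of $\C^3$. By equality of dimensions, $R(\fa)=\C^3$ for
  every $\fa$. Thus each $\xi_k$ lies in $\fs(\cA)$, and $\xi=0$ by
  \eqref{eq:nosym}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orbit}}

Take $\Sigma$ and $N$ from Lemma~\ref{lem:translates}. Let $\bb\in\cA$
represent $\rho\in\Aut(\C/\F M)$. For an equation $F$ of $X$ we have
$\sigma\rho F=\sigma F$. Since $H/M$ is abelian, it follows that
\begin{equation}\label{eq:samepoly}
  \cP(\ba\bb)=\cP(\ba)\qquad(\ba\in\cA).
\end{equation}

Choose bases of the lattices $\Omega_i'=\fb_{K_i}^{-1}\Omega_i$. Then
\eqref{eq:chart} gives a chart $\gamma_\bb$ with
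$j\gamma_\bb(0)=\rho P$. For $\ba\in\Sigma$, the lattice
$\fa_{K_i}^{-1}\Omega_i'$ lies between $\Omega_i'$ and
$N^{-1}\Omega_i'$. Hence
\[
  \phi_{\fa_{K_i}^{-1}\Omega_i'}=j\circ g_{\ba,i}\circ\gamma_{\Omega_i'}
\]
for a primitive integer matrix $g_{\ba,i}$ whose determinant divides
$N$. The quotient $\fa_{K_i}^{-1}\Omega_i'/\Omega_i'$ is the
$\fa_{K_i}$-torsion of $N^{-1}\Omega_i'/\Omega_i'$. So the $g_{\ba,i}$
can be chosen to depend only on the matrix modulo $N$ by which a
generator of $\cO(K_i)$ acts on the chosen basis. This divides the
points $\rho P$ into at most $N^{4n}$ classes, in each of which all the
$g_{\ba,i}$ are the same.

Fix one class. Let $\Xi$ consist of the functions
$F(j(g_{\ba,1}\tau_1),\dots,j(g_{\ba,n}\tau_n))$, where $\ba\in\Sigma$
and $F$ runs over a basis of $\cP(\ba)$. They have type $(d,N)$. By
\eqref{eq:samepoly}, their pullbacks by $\gamma_\bb$ span the sum of
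the spaces $I(\ba\bb)$ for $\ba\in\Sigma$. Since $\fs(\bb\Sigma)=0$ by
\eqref{eq:equiv}, the chart $\gamma_\bb$ is rigid. We apply
Proposition~\ref{prop:count} with $w=0$ to each class. The total number
of points is at most $(5n)^{6n}N^{8n}d^n$, and the theorem follows.
\qed

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}

Write $V=\{P\}\times V'$, where $P\in Y(1)^{n_0}$ and $V'$ is strongly
special. Then $V'$ is a maximal special subvariety of the section of
$X$ above $P$. Proposition~\ref{prop:strong} gives
$\deg V=\deg V'\le(5n)^{6n}d^{\,c-n_0}$, which proves
\eqref{eq:main-deg}. It also gives a field $\F'\supset\F$ over which
$V'$ is defined, with
\begin{equation}\label{eq:field}
  [\F':\Q]\,d^{\,n_0}\le(5n)^{6n}[\F:\Q]\,d^{\,c}.
\end{equation}

We may assume $n_0\ge1$. Reducing the equations of $X$ modulo the ideal
of $V'$ shows that $X'=\{x:\{x\}\times V'\subset X\}$ is defined over
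$\F'$ by equations of degree at most $d$. By maximality of $V$ we have
$P\in(X')^\spp$. We use the notation of \S\ref{sec:orbits} for $X'$ and
$P$, with $Q=\prod_i|\Delta(P_i)|$. Arrange that $|\Delta(P_1)|=D(V)$,
and let $\cO_1\subset K_1$ be the CM order of $P_1$. Put
\[
  L=\log D(V),\qquad u=\log(3n),\qquad v=\log(3B/n)>1.
\]
In proving \eqref{eq:main-disc} we may assume $L\ge2B$. Then
$\log\Lambda\le C\log L$.

\emph{Step 1: subgroups with small support.} Let $P_K$ be the tuple of
coordinates with field $K$. Let $\tilde G\subset\Gal(H/M)$ be generated
by the squares of Frobenius elements in (II). Let
\[
  G\subset\prod_K\Gal(K(P_K)/K)
\]
be its image, written additively. It acts freely on the orbit of $P$.
By Lemma~\ref{lem:class}(a), its image in $\Pic(\cO_1)$ is the subgroup
of squares.

For a set $A$ of fields, let $n_A$ be the number of coordinates with
field in $A$. Let $G_A$ be the subgroup of $G$ supported on $A$.
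Substitute their values for the coordinates outside $A$. This gives a
variety in $Y(1)^{n_A}$, defined by equations of degree at most $d$
over the field that these values generate over $\F'$. The remaining
coordinates of $P$ form a maximal special point of this variety.

The preimage of $G_A$ in $\tilde G$ has a subgroup of index at most
$[\F':\Q]$ whose elements extend to automorphisms of $\C$ fixing $\F'$.
These automorphisms also fix the substituted values. We apply
Theorem~\ref{thm:orbit} with the same $Q$, in case (I) for $\{K_1\}$
and in case (II) for general $A$. Together with \eqref{eq:field} it
gives
\begin{equation}\label{eq:support}
  \log\#G_{\{K_1\}}\le B+Cnu\log L,\qquad
  \log\#G_A\le B+Cnu+Cn_A^2\log L.
\end{equation}

\emph{Step 2: separating the fields.} Let $\epsilon_K$ be the character
of $\Gal(M/\Q)$ attached to $K$. Conjugation by $h\in\Gal(M/\Q)$
preserves $G$ and multiplies its $K$-component by $\epsilon_K(h)$.
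Hence $G$ is stable under the operator $\iota_h$ that multiplies the
$K$-component by $\eta_K(h)=\epsilon_K(h)\epsilon_{K_1}(h)$. The
operator $1+\iota_h$ doubles the components with $\eta_K(h)=1$ and
kills the others. The operator $1-\iota_h$ does the reverse. For
$K\ne K_1$, each sign occurs for half of the $h$.

Let $t\ge0$. By averaging, there are $h_1,\dots,h_t$ such that the set
\[
  A=\{K\ne K_1:\eta_K(h_1)=\dots=\eta_K(h_t)=1\}
\]
satisfies $n_A\le(n-1)/2^t$. The subgroup $G'=\prod_i(1+\iota_{h_i})G$
is supported on $A\cup\{K_1\}$, and $2G'$ maps onto the subgroup of
$2^{t+2}$-th powers in $\Pic(\cO_1)$. Clearly
\[
  \#(2G')\le\#G_{\{K_1\}}\cdot\#\pr_A(2G').
\]

For each $h$, the subgroup $(1-\iota_h)G'$ of $G_A$ is the projection
of $2G'$ to the fields $K\in A$ with $\eta_K(h)=-1$. Each $K\in A$ has
this property for half of the $h$. Shearer's inequality for projections
\cite{shearer} therefore gives $\#\pr_A(2G')\le(\#G_A)^2$. Combining
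these estimates with Lemma~\ref{lem:class}(b), we obtain
\begin{equation}\label{eq:key}
  L\cdot\frac{\log(L/(C4^t))}{\log L}
  \le2\log\#G_{\{K_1\}}+4\log\#G_A.
\end{equation}

\emph{Step 3: the choice of $t$.} Let $C_1\ge2$ be an absolute constant
to be fixed shortly. Suppose first that $\log B\ge C_1u$. Take the
least $t$ with $2^t\ge n$. Then $A$ is empty and $G_A=0$, so
\eqref{eq:support} and \eqref{eq:key} give
\[
  L\,(1-Cu/\log L)\le2B+Cnu\log L.
\]
Here $L\ge n^2$, so $n\log^2L\le CL$. Hence
$L(1-C_2u/\log L)\le2B$, with $C_2$ independent of $C_1$. We fix
$C_1\ge2C_2$ and obtain $L\le2B(1+2C_2u/\log B)$. As $v\le2\log B$,
this is \eqref{eq:main-disc}.

Now suppose that $\log B<C_1u$. Then $v\le Cu$, so \eqref{eq:main-disc}
holds unless $L/B$ exceeds a large absolute constant. Assume that it
does, and take the least $t$ with $4^t\ge n$. Then $n_A^2\le n$ and
$\log(L/(C4^t))\ge v$. Thus \eqref{eq:support} and \eqref{eq:key} give
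\[
  Lv\le6B\log L+Cnu\log^2L.
\]
In particular $L\le CB\log^2L$, so that $\log L\le Cu$. Inserting this
yields $Lv\le CBu+Cnu^3\le CBu$. This completes the proof of
\eqref{eq:main-disc}.

Finally, suppose that there is only one CM field. By
\eqref{eq:main-disc}, both $L$ and $\Lambda$ are at most $B^C$. Case
(I) of Theorem~\ref{thm:orbit} gives
\[
  \#\Pic(\cO_1)\le[K_1(P):K_1]\le[\F':\Q]\,d^{\,n_0}B^{Cnu}.
\]
Now \eqref{eq:main-one} follows from \eqref{eq:field} and the first
claim of Lemma~\ref{lem:class}(b). \qed

\subsection{Proof of Corollary~\ref{cor:order}}

The right side of \eqref{eq:main-disc} increases with $B$. Both upper
bounds follow on taking $B=n\log d+n\log^2(3n)$.

For the lower bounds let $l$ be the largest prime not exceeding $d/2$.
Then $l\ge\max(2,d/4)\ge d^{1/3}$. Let $F_1,\dots,F_n$ be the equations
\eqref{eq:chain} with $a=0$, and let $X_0$ be their finite set of
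common zeros.

By Theorem~\ref{thm:main}, only finitely many special subvarieties are
maximal in some variety defined over $\Q$ by equations of degree at
most $d$. Choose $c_i\in\Q$ so that $\sum c_iF_i$ vanishes identically
on none of these, apart from those contained in $X_0$. All maximal
special subvarieties of the hypersurface $\sum c_iF_i=0$ then lie in
$X_0$. So the point $P$ of \S\ref{sec:sharp} is one of them, and
$\cD(n,d)\ge4l^{2n}$. \qed

\end{document}
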